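\documentclass{elsart}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{frontmatter}

\title{Quantum Smoluchowski limit: Exact rate of escape from a cubic well}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the exact rate of escape of a strongly damped quantum particle
from a cubic well, for any temperature and any barrier height, from one
linear differential equation. The rate is the Larkin--Ovchinnikov bounce
rate times a probability, which is governed by a stationary Smoluchowski
equation with a nonlocal current. The bounce rate is therefore a strict
upper bound, and we show that below the crossover temperature it has no
corrections in powers of $\hbar$. We also give the zero temperature rate in
closed form, and an approximation whose error is bounded uniformly in
temperature. The derivation starts from the Bazhanov--Lukyanov--Zamolodchikov
solution for a tilted periodic potential and uses no saddle point
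approximation.
\end{abstract}

\end{frontmatter}

\section{Introduction}

The decay of a metastable state coupled to a heat bath underlies chemical
kinetics, nucleation and the switching of Josephson junctions
\cite{htb,uw}. Its standard model is a Brownian particle in a cubic well,
the form which a generic potential takes when its barrier is about to
disappear. For large friction the classical problem is solved, since
Smoluchowski's equation gives the rate for any barrier by quadrature
\cite{hak,sh}. The quantum problem has been studied since the work of
Caldeira and Leggett \cite{cl}, but the available treatments leave three
gaps. First, the bounce rate of Larkin and Ovchinnikov \cite{lo}, the high
temperature rate of Wolynes \cite{pgw} and the formulas which join them
\cite{gw,gow} are leading order saddle point results. They need a high
barrier and carry no error bound. The same holds for the recent uniform
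instanton theory \cite{jel}. Second, the quantum Smoluchowski equation of
Ankerhold, Pechukas and Grabert \cite{apg} and its systematic extension
\cite{ma} apply only above the crossover temperature. Third, Banerjee, Bag,
Banik and Ray \cite{bbbr} proposed an equation for a true probability, and a
rate for the cubic well, intended for all temperatures. However, they
represent the vacuum fluctuations by white noise, and their tunneling
exponent does not grow with friction, in conflict with \cite{cl,lo}.

For the tilted sinusoidal potential more is known. Korshunov \cite{sek} found
its bounce, and its drift velocity has been obtained exactly by the methods of
integrable field theory \cite{fls,blz1}. Following an observation of Dorey and
Tateo \cite{dt}, Bazhanov, Lukyanov and Zamolodchikov (BLZ) expressed this
velocity through a scattering problem \cite{blz2}. The limits of small quantum
parameter examined in \cite{blz2,hw,gd} lead to Bessel and Airy functions, that
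is, to the classical form of the result. We show that there is another limit,
in which the cubic well survives with all its quantum fluctuations, and that the
problem then acquires a positive structure from which strict bounds follow. Our
purpose is (i) to derive the exact rate, Eq.(\ref{exact}), and the
Smoluchowski equation (\ref{qse}) which it obeys, and (ii) to deduce the bounds
(\ref{envelope}), the vacuum rate (\ref{vacuum}) and the uniform formula
(\ref{uniform}).

\section{The Langevin equation and the escape flux}

We take a particle of unit mass coupled to a bath of oscillators,
\begin{equation}
\hat H=\frac{\hat P^2}{2}+V(\hat X)+\sum_j\left[\frac{\hat p_j^2}{2m_j}
+\frac{m_j\omega_j^2}{2}(\hat x_j-\hat X)^2\right].
\end{equation}
For an Ohmic bath at temperature $T$ this gives the operator equation
\begin{equation}
\ddot{\hat X}+\gamma\dot{\hat X}+V'(\hat X)=\hat F(t),\qquad
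V(x)=\epsilon x-\frac{A}{3}x^3 ,
\end{equation}
where $A>0$ and the Gaussian noise $\hat F$ obeys the quantum
fluctuation-dissipation relation \cite{uw}. For $\epsilon>0$ this is the
potential of \cite{bbbr} with a shifted origin. The frequency in the well and
at the barrier is given by $\omega_0^2=2\sqrt{A\epsilon}$, and the barrier
height is $E=\omega_0^6/6A^2$. We also allow $\epsilon\le0$. It is convenient
to define
\begin{equation}
\nu=\frac{2\pi k_BT}{\hbar},\qquad
\Omega=A\sqrt{\frac{\hbar}{2\pi\gamma^3}},\qquad
S_0=\frac{2\pi\gamma\epsilon}{\hbar A},
\end{equation}
so that $S_0=3\pi\gamma E/\hbar\omega_0^2$ for $\epsilon>0$.

By the large friction limit we mean the theory at leading order for
$\gamma\gg\nu,\Omega,(A|\epsilon|)^{1/4}$. Inertia then acts only as a high
frequency cutoff. The cutoff is fixed by the free particle, for which, in
imaginary time and for $1/\gamma\ll\tau\ll1/\nu$,
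\begin{equation}
\label{cutoff}
\langle[X(\tau)-X(0)]^2\rangle=\frac{2\hbar}{\pi}\int_0^\infty
\frac{1-\cos\omega\tau}{\omega^2+\gamma\omega}\,d\omega
\simeq\frac{2\hbar}{\pi\gamma}\ln(e^{C_E}\gamma\tau).
\end{equation}
Here $C_E$ is Euler's constant. The rate, in units of $\Omega$, will turn out to
depend on two numbers only,
\begin{equation}
\label{param}
a=\frac{\Omega^2}{\nu^2},\qquad S=S_0-2\ln\frac{\gamma}{\Omega}.
\end{equation}
We shall also use the combination
\begin{equation}
\label{bdef}
b=a(S-\ln a)=a\left[S_0-2\ln(\gamma/\nu)\right].
\end{equation}

As in Kramers' method, the rate is the stationary flux per particle when
escaped particles are fed back into the well. The feeding is provided within
the Hamiltonian model by the potential
\begin{equation}
\label{wash}
V_q(x)=\frac{2A}{q^3}\sin qx-\left(\frac{2A}{q^2}-\epsilon\right)x
=V(x)+O(q^2x^5).
\end{equation}
This is a chain of wells, each of which becomes $V(x)$ as $q\to0$. The time of
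sliding between two wells vanishes in proportion to $q$. With
$J=q\langle\dot{\hat X}\rangle$ in the stationary state, we define the rate as
\begin{equation}
\label{def}
k=\lim_{q\to0}\frac{J}{2\pi}.
\end{equation}
Classically $1/k$ is the mean time of passage through the cubic potential from
$x=-\infty$ to $x=+\infty$. For a high barrier $k$ is the usual decay rate.

We now state the result of \cite{blz1,blz2} on which we build. BLZ write the
overdamped problem as a field $\Phi$ on a half line, with bulk action
$(4\pi g)^{-1}\int(\Phi_t^2-\Phi_x^2)$, boundary action
$(\kappa/g)\int\cos(\Phi_B+{\mathcal V}t)$ and inverse temperature
$g/{\mathcal T}$, in units with $\hbar=1$. The operators $e^{\pm i\Phi_B}$ are
normalized to have the short time correlator $\tau^{-2g}$. For $0<g<1/2$ and
${\mathcal V},{\mathcal T}>0$, the mean velocity of $\Phi_B+{\mathcal V}t$ is
\begin{equation}
\label{blz}
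J={\mathcal V}-2\pi i\,{\mathcal T}\,{\mathcal E}\,
\frac{\partial\ln r}{\partial{\mathcal E}},\qquad
{\mathcal E}=\frac{\pi^2\kappa^2(\pi{\mathcal T})^{2g-2}}{\Gamma^2(1+g)} .
\end{equation}
The amplitude $r$ is defined by the solution of
\begin{equation}
\label{blzode}
-\chi''+\left(e^{2y/g}+{\mathcal E}e^{2y}\right)\chi=\beta^2\chi,\qquad
\beta={\mathcal V}/2\pi{\mathcal T},
\end{equation}
which decays as $y\to+\infty$ and behaves as $e^{i\beta y}+re^{-i\beta y}$ as
$y\to-\infty$. Eq.(\ref{blz}) was derived from the real time dynamics to all
orders in $\kappa$. It is our only input about the dynamics. For the potential
(\ref{wash}), with the normalization supplied by Eq.(\ref{cutoff}),
\begin{equation}
\label{dict}
g=\frac{\hbar q^2}{2\pi\gamma},\quad 2\pi{\mathcal T}=g\nu,\quad
{\mathcal V}=\frac{2A}{\gamma q}-\frac{q\epsilon}{\gamma},\quad
\frac{\kappa}{g}=\frac{2A}{\hbar q^3}\,(e^{C_E}\gamma)^{-g}.
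\end{equation}

\section{Cubic limit and a nonlocal Smoluchowski equation}

The substitution $z=2y/g+2\ln(g/2)$ changes $r$ by a phase independent of
${\mathcal E}$ and turns Eq.(\ref{blzode}) into $\psi_q''=W_q\psi_q$, with
\begin{gather}
W_q(z)=e^z+\Lambda e^{gz}-p_\infty^2,\label{Wq}\\
\Lambda=\frac{a}{g}\,\frac{(\nu/e^{C_E}\gamma)^{2g}}{\Gamma^2(1+g)},\qquad
p_\infty=\frac{{\mathcal V}}{2\nu}=\sqrt{\frac ag}\left(1-\frac{gS_0}{2}\right).
\end{gather}
Both $\Lambda$ and $p_\infty^2$ diverge as $q\to0$, but $g\Lambda\to a$. Since
$\ln\Gamma(1+g)=-C_Eg+O(g^2)$, we also have $\Lambda-p_\infty^2\to b$. Hence,
uniformly on bounded intervals and together with its derivatives,
\begin{equation}
W_q(z)\to W(z)=e^z+az+b .
\end{equation}

To pass to the limit in the flux we need to control the normalization of the
solutions. The following remarks apply to both $W$ and $W_q$, which are
increasing and convex. For the real solution $\psi$ that decays at $+\infty$, put
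\begin{equation}
\label{Y}
Y=\psi'^2-W\psi^2,\qquad\mbox{so that}\qquad Y'=-W'\psi^2 .
\end{equation}
As $Y(+\infty)=0$, $Y$ is positive. To the right of the turning point we may thus
take $\psi>0$, and there
\begin{equation}
\label{decay}
-\psi'/\psi\ge\sqrt W .
\end{equation}
To the left of it let $p=\sqrt{-W}$ and $\eta=W'/p^3$. We use the Liouville
variables $\zeta=p^{1/2}\psi$, $d\xi=p\,dz$ \cite{olver}. They give
$\zeta_{\xi\xi}+\zeta=\varrho\,\zeta$, with
$|\varrho|\,d\xi=[5W'^2/16p^5+W''/4p^3]\,dz$. The quantity
$Q=\zeta^2+\zeta_\xi^2$ then obeys $|d\ln Q|\le|\varrho|\,d\xi$. Because $W'$
increases and $p$ decreases,
\begin{equation}
\left|\ln\frac{Q(z)}{Q(-\infty)}\right|\le
\left(\frac5{24}+\frac14\right)\eta(z).
\end{equation}
We normalize $\psi$ by $Q(-\infty)=1$. Since
$Y/p=\zeta^2+(\zeta_\xi+\eta\zeta/4)^2$, it follows that
\begin{equation}
\label{norm}
Y(z)/p(z)=1+O(\eta(z))\qquad(\eta\le1),
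\end{equation}
with an absolute constant in the error term.

We next bring Eq.(\ref{blz}) to a positive form. As $z\to-\infty$ we have
$\psi_q\to p_\infty^{-1/2}\sin(p_\infty z+\delta)$, and
$r\propto e^{-2i\delta}$. Integration of
$(\psi_q\partial_\Lambda\psi_q'-\psi_q'\partial_\Lambda\psi_q)'=e^{gz}\psi_q^2$
and of Eq.(\ref{Y}) over the whole line gives
\begin{equation}
\frac{\partial\delta}{\partial\Lambda}=\int e^{gz}\psi_q^2\,dz,\qquad
p_\infty=\int\left(e^z+g\Lambda e^{gz}\right)\psi_q^2\,dz .
\end{equation}
Therefore
\begin{equation}
\label{Jq}
J=2\nu p_\infty-2g\nu\Lambda\frac{\partial\delta}{\partial\Lambda}
=2\nu\int e^z\psi_q^2\,dz .
\end{equation}
The divergent terms have cancelled.

Now choose $z_1$ such that $W_q\ge e^z/2$ for $z\ge z_1$ and all small $q$. By
Eq.(\ref{decay}) the functions $\psi_q/\psi_q(z_1)$ lie below one fixed, doubly
exponentially decaying function for $z\ge z_1$. The differential equation then
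bounds them and their derivatives on every bounded interval. Any limit point
is a decaying solution for the potential $W$, so they converge, with their
derivatives, to $\psi/\psi(z_1)$. Applying Eq.(\ref{norm}) to both $\psi_q$ and
$\psi$ at a point $z=-L$, we find that every limit point of
$\psi_q^2(z_1)/\psi^2(z_1)$ is $1+O(\eta(-L))$. Since $L$ is arbitrary, this
ratio tends to one. Eq.(\ref{norm}) also bounds $\psi_q^2\le Y/p^2$ uniformly
for $z\le-L$. Dominated convergence in Eq.(\ref{Jq}) shows that the limit
(\ref{def}) exists and equals
\begin{equation}
\label{exact}
k=\frac{2k_BT}{\hbar}\int_{-\infty}^\infty e^z\psi^2(z)\,dz,\qquad
\psi''=(e^z+az+b)\,\psi .
\end{equation}
Here $\psi$ decays at $+\infty$ and oscillates with amplitude $|az|^{-1/4}$ at
$-\infty$. This is the exact rate in the large friction limit, for every $T>0$
and every $\epsilon$.

Its probabilistic content appears in the moments
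\begin{equation}
M(s)=\int e^{sz}\psi^2\,dz,\qquad s>0,
\end{equation}
for which we derive a relation of hypervirial type \cite{sd}. From Eq.(\ref{Y}),
\begin{equation}
\label{Ymom}
s\int e^{sz}Y\,dz=M(s+1)+aM(s).
\end{equation}
We multiply the identity $(\psi^2)''=2Y+4W\psi^2$ by $e^{sz}$, integrate, and use
Eq.(\ref{Ymom}). The result is
\begin{equation}
\label{mom}
aM'(s)+\left(\frac{a}{2s}+b-\frac{s^2}{4}\right)M(s)
=-\left(1+\frac1{2s}\right)M(s+1).
\end{equation}
The right side has a definite sign. Introduce
\begin{equation}
\label{Phi}
f(s)=\frac{bs-s^3/12}{a},\qquad
\Pi(s)=2\sqrt{\frac{as}{\pi}}\;e^{f(s)}M(s).
\end{equation}
Eq.(\ref{mom}) then reads
\begin{equation}
\label{w}
-\Pi'(s)=w(s)\equiv\frac{2s+1}{\sqrt{\pi as}}\;e^{f(s)}M(s+1)>0 .
\end{equation}
By Eq.(\ref{norm}), $Y\sim\sqrt{a|z|}$ as $z\to-\infty$. The left side of
Eq.(\ref{Ymom}) therefore behaves as $\frac12\sqrt{\pi a/s}$ for $s\to0$, while
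$M(s+1)$ stays finite. This gives $\Pi(0)=1$. By Eq.(\ref{decay}), $\ln M(s)$
grows at most like $s\ln s$, which gives $\Pi(\infty)=0$. Thus $w$ is a
normalized probability density on $s>0$, and $\Pi(s)$ is the probability of
exceeding $s$.

In terms of $n(s)=e^{-f(s)}\Pi(s)$, Eq.(\ref{w}) takes the form
\begin{equation}
\label{qse}
-\left[n'(s)+f'(s)\,n(s)\right]=
\frac{s+1/2}{a\sqrt{s(s+1)}}\;n(s+1),\qquad n(0)=1 .
\end{equation}
This is a stationary Smoluchowski equation in the cubic potential $f$, whose
current at $s$ is set by the density at $s+1$. To interpret $s$, put
$\rho=s\ell$ with $\ell=\gamma\nu/A$. Then
\begin{equation}
\label{fphys}
f=\frac{1}{k_BT}\left[\left(\epsilon-\frac{\hbar A}{\pi\gamma}
\ln\frac\gamma\nu\right)\rho-\frac{A\rho^3}{12}\right].
\end{equation}
The classical passage time \cite{sh} may be written as
\begin{align}
\tau_{cl}(\epsilon)&=\frac{\gamma}{k_BT}\iint_{x'<x}
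e^{[V(x)-V(x')]/k_BT}\,dx\,dx'\nonumber\\
&=\gamma\sqrt{\frac{\pi}{Ak_BT}}\int_0^\infty\frac{d\rho}{\sqrt\rho}\;
e^{(\epsilon\rho-A\rho^3/12)/k_BT},\label{taucl}
\end{align}
where $\rho=x-x'$. Hence $w$ is the quantum counterpart of the distribution of
the separation $x-x'$. It is not the distribution of the position. The
nonlocality extends over the length $\ell$, and $a$ is the cube of the ratio of
the thermal length $(k_BT/A)^{1/3}$ to $\ell$.

\section{The rate from tunneling to thermal activation}

Since $k=\nu M(1)/\pi$, Eq.(\ref{Phi}) gives
\begin{equation}
\label{factor}
k=k_{LO}\,\Pi(1),\qquad
k_{LO}=\frac{\nu\,e^{-f(1)}}{2\sqrt{\pi a}}
=\frac{\Omega}{2\sqrt\pi}\,e^{-S+1/12a}.
\end{equation}
For $\epsilon>0$ we have $\Omega=\omega_0^2/2\gamma\sqrt{S_0}$. With the
crossover temperature defined by $k_BT_0=\hbar\omega_0^2/2\pi\gamma$,
\begin{equation}
\label{LO}
k_{LO}=\frac{\gamma^3}{\omega_0^2}\sqrt{\frac{S_0}{\pi}}\,
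\exp\left[-S_0\left(1-\frac{T^2}{3T_0^2}\right)\right].
\end{equation}
This is the bounce rate of Larkin and Ovchinnikov \cite{lo,uw}, including its
prefactor. The agreement is an independent check of
Eqs.(\ref{cutoff})--(\ref{dict}). The exact rate is the bounce rate times the
probability that the separation exceeds $\ell$.

We first derive bounds valid for all parameters. Eq.(\ref{w}) is equivalent to
$\Pi=1-{\mathcal K}\Pi$, where
\begin{equation}
({\mathcal K}\Pi)(s)=e^{-S}\int_0^s\frac{u+1/2}{\sqrt{u(u+1)}}\;
e^{(3u^2+3u+1)/12a}\,\Pi(u+1)\,du .
\end{equation}
The operator ${\mathcal K}$ preserves positivity, and $0<\Pi<1$. Put
$d_j=({\mathcal K}^j1)(1)$, which is proportional to $e^{-jS}$. Iterating $N$
times, we obtain for every $N\ge1$
\begin{equation}
\label{envelope}
\frac{k}{k_{LO}}=\sum_{j=0}^{N-1}(-1)^jd_j+(-1)^N\theta_Nd_N,\qquad
0<\theta_N<1 .
\end{equation}
The partial sums are alternately upper and lower bounds, whether or not the
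series converges. For $N=1$ the substitution $v^2=u(u+1)$ gives
\begin{equation}
\label{first}
0<1-\frac{k}{k_{LO}}<e^{-S+1/12a}\int_0^{\sqrt2}e^{v^2/4a}\,dv
<\sqrt2\,e^{-S+7/12a}.
\end{equation}

We now consider the vacuum limit, $a\to\infty$ at fixed $S$. With $y=z-\ln a$ and
$\tilde\psi=a^{1/4}\psi$, Eq.(\ref{exact}) becomes
\begin{equation}
k=\frac\Omega\pi\int e^y\tilde\psi^2\,dy,\qquad
\tilde\psi''=a\,(e^y+y+S)\,\tilde\psi .
\end{equation}
There is one simple turning point $y_t$. By Eq.(\ref{norm}) and the uniform Airy
approximation at such a point \cite{olver}, $\tilde\psi^2$ is bounded by a
constant times $|y-y_t|^{-1/2}$ and is exponentially small for $y>y_t$. For
$y<y_t$ it oscillates with increasing rapidity about
$\frac12|e^y+y+S|^{-1/2}$. Hence, for every $S$,
\begin{equation}
\label{vacuum}
k_{vac}=\frac{\Omega}{2\pi}\int_{-\infty}^{y_t}
\frac{e^y\,dy}{\sqrt{-S-y-e^y}}
=\frac{\Omega}{2\pi}\int_0^\infty\frac{dv}{\sqrt v}\,
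\frac{{\mathcal L}(e^{-S-v})}{1+{\mathcal L}(e^{-S-v})},
\end{equation}
where ${\mathcal L}$ is Lambert's function, ${\mathcal L}e^{{\mathcal L}}=x$. For
$x<1/e$ one has
${\mathcal L}/(1+{\mathcal L})=\sum_{j\ge1}(-1)^{j-1}j^jx^j/j!$, so for $S>1$
\begin{equation}
\label{series}
k_{vac}=\frac{\Omega}{2\sqrt\pi}\sum_{j\ge1}(-1)^{j-1}
\frac{j^{\,j-1/2}}{j!}\,e^{-jS}.
\end{equation}
This is also the limiting form of the known zero temperature series for the
periodic potential \cite{fls,uw96}. For $S\to-\infty$, Eq.(\ref{vacuum}) gives
$\Omega\sqrt{|S|}/\pi$, the inverse time of deterministic sliding. The rate
thus passes smoothly from tunneling to sliding over a range of $S$ of order one.

The bound (\ref{first}) is of no use near and above $T_0$. To cover that region
we take
\begin{equation}
\label{range}
a\le\tfrac1{10},\qquad -\tfrac14\le b\le\tfrac32,\qquad
\mu=2\sqrt b,\qquad\sigma={\rm Re}\,\mu .
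\end{equation}
Below, $c$ and the constants in the $O$ symbols are absolute. For $a=0$ the
decaying solution is $\varphi=K_\mu(2e^{z/2})$. Its moments are \cite{gr}
\begin{equation}
M_0(s)=\frac{\Gamma^2(s)\,\Gamma(s+\mu)\,\Gamma(s-\mu)}{4\,\Gamma(2s)},
\qquad s>\sigma .
\end{equation}
Two estimates are needed.

(i) There is a factor ${\mathcal N}$, independent of $s$, such that
\begin{equation}
\label{est1}
M(s)={\mathcal N}M_0(s)\,[1+O(a)]\qquad\mbox{for all }s\ge\sigma+\tfrac12 .
\end{equation}
To see this, let $G(z,t)$ solve $\partial_z^2G=(e^z+b)G$ with $G=0$ and
$\partial_zG=-1$ at $z=t$. A multiple $\hat\psi$ of $\psi$ solves
\begin{equation}
\hat\psi(z)=\varphi(z)+a\int_z^\infty G(z,t)\,t\,\hat\psi(t)\,dt .
\end{equation}
For $0\le z\le t$, Eq.(\ref{decay}) applied to $\varphi$ gives
\begin{equation}
0\le G(z,t)\frac{\varphi(t)}{\varphi(z)}
=\varphi^2(t)\int_z^t\frac{du}{\varphi^2(u)}\le c\,e^{-t/2}.
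\end{equation}
Iteration yields $\hat\psi=\varphi\,[1+O(a)]$ for $z\ge0$, and
$\hat\psi'(0)=\varphi'(0)+O(a)$.

For $z\le t\le0$ we treat $e^z$ as a perturbation. The unperturbed kernel obeys
$|\sinh(\sqrt b\,x)/\sqrt b|\le xe^{\sigma x/2}$, and $\int_{-\infty}^0|z|e^zdz=1$.
Gronwall's inequality then gives $|G|\le c\,(t-z)e^{\sigma(t-z)/2}$. It also
bounds by $c\,(1+|z|)e^{\sigma|z|/2}$ any solution of this equation with bounded
data at $z=0$. The latter bound holds for $|\hat\psi|$ too. Indeed, let
$\chi''=(e^z+\sigma^2/4)\chi$, with the same data at $z=0$ as $\hat\psi$. Sturm
comparison gives $\hat\psi\le\chi$ as we move left up to the first maximum of
$\hat\psi$. Beyond that point $|\hat\psi|$ never exceeds this maximum, because
$(\psi^2+\psi'^2/p^2)'=W'\psi'^2/p^4\ge0$.

The difference $\hat\psi-\varphi$ has data of order $a$ at $z=0$ and the source
$az\hat\psi$. Consequently
\begin{equation}
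|\hat\psi-\varphi|\le c\,a\,(1+|z|)^4e^{\sigma|z|/2},\qquad z\le0 .
\end{equation}
For $s\ge\sigma+1/2$ the half line $z\le0$ therefore contributes an error $O(a)$ to
the moment. Since $M_0(s)\ge\int_0^1\varphi^2dz$ is bounded below,
Eq.(\ref{est1}) follows.

(ii) For real $\mu\ge1/2$ and $0\le s\le\mu$,
\begin{equation}
\label{est2}
1-\Pi(s)\le\frac ca\,\exp\left[f(s)-f(\min\{s+1,\mu\})\right].
\end{equation}
Here $W(-1)>0$, so $\psi$ decreases for $z\ge-1$ and
$\psi^2(0)\le e^{s'}M(s')$. Using Eq.(\ref{decay}) for $z\ge0$, we get
$M(t)\le c\,M(s')$ whenever $1/2\le s'\le t\le4$. Choose $t=u+1$ and
$s'=\min\{u+1,\mu\}$, and use $\Pi(s')<1$. Eq.(\ref{w}) then gives, for $u\le\mu$,
\begin{equation}
w(u)\le\frac{c}{a\sqrt u}\exp\left[f(u)-f(\min\{u+1,\mu\})\right].
\end{equation}
The function $f(\min\{u,\mu\})$ is concave, since $f'(u)=(\mu^2-u^2)/4a$. The
exponent is thus largest at the upper limit $u=s$, and integration gives
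Eq.(\ref{est2}).

Now put $s_0=\max\{0,\sigma-\frac12\}$. For $\mu\ge1/2$ we have
$f(\mu)-f(\mu-\frac12)=(6\mu-1)/96a\ge1/48a$. Hence $\Pi(s_0)=1+O(a)$ in all
cases. For $u\ge s_0$ we may insert Eq.(\ref{est1}) in $w(u)$, and ${\mathcal N}$
cancels in the ratio $\Pi(1)/\Pi(s_0)$. If $s_0>1$, then $\Pi(1)=1+O(a)$ by
monotonicity. We arrive at
\begin{equation}
\label{uniform}
k=k_{LO}\,\frac{I(\max\{1,s_0\})}{I(s_0)}\,[1+O(a)],
\end{equation}
where
\begin{equation}
I(s)=\int_s^\infty\frac{h(u)\,e^{f(u)}}{\sqrt u}\,du,\quad
h(u)=\frac{\Gamma^2(1+u)\Gamma(1+u+\mu)\Gamma(1+u-\mu)}{\Gamma(1+2u)} .
\end{equation}

For $S\ge10$, Eqs.(\ref{first}) and (\ref{uniform}) cover the whole temperature
axis. If $a\ge1/S$, then $k$ equals $k_{LO}$ with a relative error below
$\sqrt2\,e^{-5S/12}$. If $a\le1/S$, then $0<b\le1+1/e$ by Eq.(\ref{bdef}), and
Eq.(\ref{uniform}) applies. The relative error is thus $O(1/S)$ uniformly in $T$.

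Let us examine the high barrier limit, $S_0\to\infty$ at fixed $T/T_0$ and
$\gamma/\omega_0$. For $T>0$ it means $a\to0$ and $\mu\to T_0/T$. Below the crossover
temperature, Eq.(\ref{est2}) at $s=1$ gives
\begin{equation}
0<1-\frac{k}{k_{LO}}\le\frac ca\exp\left[f(1)-f(\min\{2,\mu\})\right].
\end{equation}
The right side is exponentially small in $S_0$. For $b>3/2$, and at $T=0$,
Eq.(\ref{first}) leads to the same conclusion. Hence, \emph{for every $T<T_0$,
all corrections to the bounce rate in powers of $1/S_0\propto\hbar$ vanish}.

Near $T_0$ the integrand of $I$ is a Gaussian of variance $2a/\mu$ centred at
$u=\mu$. For $\mu-1$ of order $\sqrt a$ this gives
\begin{equation}
k\simeq\tfrac12\,k_{LO}\,{\rm erfc}\left(\frac{1-\mu}{2\sqrt a}\right),
\end{equation}
which is the crossover form of \cite{lo,gw}. Above $T_0$ the integral $I(1)$ is
dominated by its end point and $I(s_0)$ by $u=\mu$:
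\begin{equation}
I(1)\simeq2a\,\Gamma(1+\mu)\Gamma(1-\mu)\,e^{f(1)},\quad
I(s_0)\simeq\frac{2\sqrt{\pi a}}{\mu}\,\Gamma^2(1+\mu)\,e^{f(\mu)} .
\end{equation}
Since $f(\mu)\simeq E/k_BT-2\mu\ln(\gamma/\nu)$, we find
\begin{equation}
k\simeq\frac{\omega_0^2}{2\pi\gamma}\left(\frac\gamma\nu\right)^{2\mu}
\frac{\Gamma(1-\mu)}{\Gamma(1+\mu)}\;e^{-E/k_BT}.
\end{equation}
This is the large friction form of Wolynes' rate \cite{pgw,gow}. For $\mu\to0$ it
reduces to that of Kramers \cite{hak}.

The thermal limit can also be taken without assuming a high barrier. For
$\sigma\le1/2$, Eq.(\ref{est1}) applies to $M(1)$ itself, and the normalization of
$w$ gives
\begin{equation}
\frac1k=\frac1\nu\sqrt{\frac\pi a}\;\frac{I(0)}{h(0)}\,[1+O(a)] .
\end{equation}
Let $\lambda=(\hbar/\pi\gamma)[\ln(\gamma/\nu)+C_E]$ be the quantum variance of
\cite{apg}, and let $a\to0$ at fixed $(\epsilon-A\lambda)^3/A(k_BT)^2$. Then
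$|\mu|$ and the relevant values of $u$ are $O(a^{1/3})$. In the expansion of the
gamma functions the quadratic terms cancel, and
$\ln[h(u)/h(0)]=-2C_Eu+O(u^3+|\mu|^2u)$. Eqs.(\ref{fphys}) and (\ref{taucl}) then
yield
\begin{equation}
\frac1k=\tau_{cl}(\epsilon-A\lambda)\,[1+O(a)],\qquad
a=\frac{\hbar^3A^2}{8\pi^3\gamma^3(k_BT)^2}.
\end{equation}
For any barrier height, the only quantum effect on the rate below order $\hbar^3$
is the shift $\epsilon\to\epsilon-A\lambda$.

It remains to compare with Banerjee et al.\ \cite{bbbr}. Their vacuum rate has the
leading exponent $2E/\hbar\omega_0$, with a correction that stays bounded as
$\gamma\to\infty$. By Eqs.(\ref{LO}) and (\ref{first}), the true vacuum rate is less
than $(\gamma^3/\omega_0^2)\sqrt{S_0/\pi}\,\exp(-3\pi\gamma E/\hbar\omega_0^2)$.
Their formula therefore overestimates it by a factor exponentially large in
$\gamma$. The unified probabilistic description which they sought does exist for
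the stationary flux. It requires the nonlocal current of Eq.(\ref{qse}), in place
of a modified diffusion coefficient.

\section{Conclusions}

We have reduced the escape of an overdamped quantum particle from a cubic well to
the equation $\psi''=(e^z+az+b)\psi$, for all temperatures and barrier heights.
The rates of Kramers, Wolynes, and Larkin and Ovchinnikov are limits of this
solution. It goes beyond them by covering low and vanishing barriers, by
bracketing the rate between explicit bounds, and by showing that the bounce rate
has no power corrections below crossover.

The derivation takes the BLZ formula (\ref{blz}) as given. It concerns the
stationary flux with Ohmic friction, and it omits inertial effects other than the
logarithm in Eq.(\ref{param}). The distribution of escape times, and potentials
far from the cubic form, remain open. Since the potential (\ref{wash}) at small $g$
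describes a Josephson junction with a small shunt resistance, biased near its
critical current, Eq.(\ref{exact}) also gives the mean voltage $\pi\hbar k/e$ of
such a junction.

\end{document}
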